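\documentclass[reqno,a4paper]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Cb}{\overline{\mathcal{C}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tM}{\widetilde{M}}
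\newcommand{\SL}{\mathrm{SL}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dif}{\mathrm{d}}

\title{Cauchy-Compact Affine Spacetimes without a Convexity Assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ablondi classified the maximal globally hyperbolic affine spacetimes that have a compact, $C^2$, locally uniformly convex Cauchy surface. We remove the convexity assumption entirely in dimension $2+1$, which extends the theorem of Mess to arbitrary proper convex cones. In every dimension, we classify the maximal Cauchy-compact affine spacetimes of infinite volume, or equivalently those in which a single causal geodesic is complete in one direction. They are quotients of convex domains ruled by parallel spacelike subspaces, and Ablondi's spacetimes are those for which these subspaces are points. Other examples have Sol manifolds or Inoue surfaces as Cauchy surfaces. We leave open whether the volume can be finite in dimension at least $3+1$.
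\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This article is about affine spacetimes with a compact Cauchy surface. We describe them without assuming that this surface is convex. The Lorentzian theory shows what to expect, so we recall it first.

\subsection*{Flat Lorentzian spacetimes}

The maximal globally hyperbolic flat Lorentzian spacetimes with a compact Cauchy surface were classified by Mess \cite{Mes07} in dimension $2+1$. Bonsante \cite{Bon05} treated hyperbolic Cauchy surfaces in any dimension, and Barbot \cite{Bar05} treated the general case. Up to a finite cover, such a spacetime is a translation spacetime, a Misner spacetime, or a twisted product of a flat torus with a spacetime coming from an affine deformation of a uniform lattice of $\mathrm{SO}_0(d,1)$.

In these works, the existence of a convex Cauchy surface is a conclusion. The proofs start from the fact that orthogonal projection onto a spacelike hyperplane does not shorten spacelike curves. This forces a compact Cauchy surface to develop onto an entire graph.

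\subsection*{Affine spacetimes}

Let $d\geq 2$, let $V=\R^{d+1}$, and let $\C\subset V$ be an open convex cone which is \emph{proper}: it is non-empty and its closure contains no line. Set
\[
G=\{g\in \SL(V) \mid g\C=\C\}\ltimes V ,
\]
and let $L:G\to\SL(V)$ be the linear part. Following Ablondi \cite{Abl25}, an \emph{affine spacetime} modelled on $\C$ is a connected manifold with a $(G,V)$-structure. It has a parallel volume form and a parallel field of cones, hence a notion of causal curve. We call it \emph{MGHC} if it is maximal globally hyperbolic with a compact Cauchy surface (see subsection~\ref{sub:conv}).

Suppose that $\Gamma_\tau<G$ is an affine deformation of a discrete torsion-free group \emph{dividing} $\C$, that is, acting properly discontinuously and cocompactly on $\P(\C)$. Then $\Gamma_\tau$ preserves a maximal convex domain $D_\tau$ with recession cone $\Cb$, by Nie and Seppi \cite{NS23} for $d=2$ and by Choi \cite{Cho25} in general. Ablondi proved \cite[Theorems I and II]{Abl25} that the quotients $D_\tau/\Gamma_\tau$ are exactly the MGHC affine spacetimes \emph{having a $C^2$ locally uniformly future-convex Cauchy surface}. The sequel \cite{Abl26} works in the same class, and we know of no classification outside it.

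The convexity assumption enters that proof through the Blaschke metric of the Cauchy surface, whose completeness replaces the Lorentzian projection argument. For a general Cauchy surface, neither tool is available.

\subsection*{A classification in every dimension}

The following class of groups replaces affine deformations. A linear subspace $E\subset V$ is \emph{spacelike} if $E\cap\Cb=\{0\}$. The spacelike hyperplanes containing $E$ then form a properly convex projective domain $\Theta_E$ of dimension $d-\dim E$.

\begin{definition*}
A discrete torsion-free subgroup $\Gamma<G$ is \emph{admissible}, with \emph{axis} a spacelike subspace $E$, if $L(\Gamma)$ preserves $E$ and there is a smooth $\Gamma$-equivariant map $\sigma:\Theta_E\to V/E$ such that $\Gamma$ acts cocompactly on the $d$-manifold
\[
Z=\{(z,\theta)\in V\times\Theta_E \mid z+E=\sigma(\theta)\} .
\]
\end{definition*}

The axis is determined by $\Gamma$ (Lemma~\ref{lem:axis}). The admissible groups with axis $\{0\}$ are exactly the affine deformations of groups dividing $\C$ (Proposition~\ref{prop:zero}).

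\begin{maintheorem}\label{thm:domain}
Let $\Gamma<G$ be admissible with axis $E$. There is a unique convex domain $D_\Gamma\subset V$ on which $\Gamma$ acts freely and properly discontinuously with quotient a future complete MGHC affine spacetime. It is an intersection of future sides of null hyperplanes parallel to $E$, and it equals $V$ exactly when $\dim E=d$. The quotient has a smooth future-convex Cauchy surface.
\end{maintheorem}

\begin{maintheorem}\label{thm:class}
For an MGHC affine spacetime $M$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $M$ has infinite volume.
\item Some causal geodesic of $M$ is complete in the future or in the past.
\item $M$ has a $C^2$ Cauchy surface which is future-convex or past-convex, possibly with degenerate second fundamental form.
\item After replacing $\C$ by $-\C$ if necessary, the holonomy is an isomorphism onto an admissible group $\Gamma$, and the developing map is a diffeomorphism onto $D_\Gamma$. In particular $M\simeq D_\Gamma/\Gamma$.
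\end{enumerate}
\end{maintheorem}

Thus MGHC affine spacetimes of infinite volume correspond, up to time reversal, to conjugacy classes of pairs $(\C,\Gamma)$ with $\Gamma$ admissible. The topology often forces the axis to vanish.

\begin{maincorollary}\label{cor:irr}
Let $M$ be an MGHC affine spacetime of infinite volume. Assume that $\pi_1M$ has no non-trivial normal abelian subgroup, or that the linear holonomy is irreducible. Then, up to time reversal, $M$ is one of the spacetimes $D_\tau/\Gamma_\tau$.
\end{maincorollary}

When the axis is non-zero, Barbot's list does not carry over. In Appendix~\ref{app} we give a spacetime in which the leaves parallel to $E$ are tori with Anosov monodromy, and one in which these leaves are not closed.

\subsection*{When the volume is automatically infinite}

\begin{maintheorem}\label{thm:auto}
An MGHC affine spacetime $M$ has infinite volume, and hence is described by Theorem~\ref{thm:class}, in each of the following cases.
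\begin{enumerate}[label=(\alph*)]
\item $M$ has dimension $2+1$.
\item The holonomy fixes a point of $V$.
\item The cone $\C$ is strictly convex or has $C^1$ boundary away from its vertex, and the developing map is proper on the universal cover of some Cauchy surface.
\end{enumerate}
\end{maintheorem}

Case (a) gives the affine version of the theorem of Mess, with no hypothesis on the cone or on the shape of the Cauchy surface.

\begin{maincorollary}\label{cor:mess}
Up to time reversal, the MGHC affine spacetimes of dimension $2+1$ are exactly the quotients $D_\Gamma/\Gamma$ with $\Gamma$ admissible. Their Cauchy surfaces are never spheres. In genus at least $2$, they are the quotients $D_\tau/\Gamma_\tau$.
\end{maincorollary}

\begin{remark*}
The best possible statement would be that \emph{every} MGHC affine spacetime has infinite volume. We neither prove nor disprove this for $d\geq3$. It is a causal analogue of the Markus conjecture on the completeness of closed affine manifolds with parallel volume (see \cite{Car89,DGH26}). As for that conjecture, the parallel volume is needed: Corollary~\ref{cor:mess} fails without it (Appendix~\ref{app}).
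\end{remark*}

\subsection*{Organisation of the article}

Section~\ref{sec:back} fixes the conventions. In Section~\ref{sec:caps} we show that each of (i), (ii) and (iii) places the developed Cauchy surface on one side of a spacelike hyperplane. The limiting argument there is modelled on the construction of rays from a compact hypersurface in Lorentzian geometry \cite{EG92}. In Section~\ref{sec:below} we recover the axis and the domain from that single hyperplane. Theorems~\ref{thm:domain} and~\ref{thm:class} are proved in Section~\ref{sec:corr}, and Theorem~\ref{thm:auto} in Section~\ref{sec:auto}, which adapts Carri\`ere's method of degenerating ellipsoids \cite{Car89}.

\section{Background on affine spacetimes and convex cones}\label{sec:back}

This section gathers the definitions we need and the properties of an invariant gauge on $\C$.

\subsection{Conventions}\label{sub:conv}

A non-zero vector is \emph{future causal} if it lies in $\Cb$, \emph{future timelike} if it lies in $\C$, and \emph{future null} if it lies in $\partial\C$. We use the dual cone
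\[
\C^*=\{\xi\in V^* \mid \xi>0 \text{ on } \Cb\setminus\{0\}\},
\]
which is opposite to the polar cone of \cite{Abl25}. The hyperplane $\ker\xi$ is spacelike for $\xi\in\C^*$, and is called \emph{null} for $\xi\in\partial\C^*\setminus\{0\}$. The group $G$ acts on covectors by $\gamma\xi=\xi\circ L(\gamma)^{-1}$. We fix a Euclidean norm on $V$ and write $\pr_w$ for the projection $V\to V/\R w$. A set is \emph{cocompact} if it lies in the orbit of a compact set.

A \emph{Cauchy surface} of an affine spacetime $M$ is an embedded $C^1$ spacelike hypersurface $S$ which every inextensible causal curve meets exactly once. If there is one, $M$ is \emph{globally hyperbolic}. In that case all Cauchy surfaces are homeomorphic and $M\simeq S\times\R$ \cite[Section 1]{Abl25}. Hence the preimage $\tS\subset\tM$ is a universal cover of $S$ and a Cauchy surface of $\tM$. Such an $M$ is \emph{maximal} if every embedding of affine spacetimes into a globally hyperbolic one, sending Cauchy surfaces to Cauchy surfaces, is onto. It is \emph{future complete} if all its future causal geodesic rays are complete. \emph{Time reversal} means replacing $\C$ by $-\C$, which does not change $G$.

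\subsection{The Vinberg gauge}

Let $\phi(v)=\int_{\C^*}e^{-\xi(v)}\,\dif\xi$ for $v\in\C$. This function is smooth, $L(G)$-invariant, and tends to infinity at $\partial\C$. The Hessian of $\log\phi$ is positive definite, and $-\dif\log\phi$ is a diffeomorphism from $\C$ onto $\C^*$ (see \cite{Vin63} and \cite[Section I.3]{FK94}).

Therefore $F=\phi^{-1/(d+1)}$, extended by $0$ on $\partial\C$, is continuous, concave and $1$-homogeneous on $\Cb$. In particular it is non-decreasing along future causal directions. By dominated convergence,
\begin{equation}\label{eq:grow}
F(v+tw)\xrightarrow[t\to+\infty]{}+\infty \qquad (v\in\C,\ w\in\Cb\setminus\{0\}).
\end{equation}
The hypersurface $\Sigma=\{F=1\}$ is closed in $V$ and locally uniformly convex. The map $v\mapsto \dif F_v$ sends it diffeomorphically onto a hypersurface $\Sigma^*$ which meets each ray of $\C^*$ once. Let $N:\Sigma^*\to\Sigma$ be the inverse map.

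For $\xi\in\overline{\C^*}$, set $F^*(\xi)=\inf_\Sigma\xi$. Then $\Sigma^*=\{F^*=1\}$. For $\xi\in\Sigma^*$, the infimum is attained only at $N(\xi)=\dif F^*_\xi$. On $\C^*$, the Hessian of $F^*$ is negative definite transversally to the rays. The function $F^*$ is non-negative and upper semi-continuous, and it vanishes on $\partial\C^*$ by \eqref{eq:grow}. So it is continuous and $\Sigma^*$ is closed in $V^*$. We identify $\Theta_E$ with $\Sigma^*\cap E^\perp$.

Finally, $L(G)$ acts properly on $\C^*$, because $g$ maps the convex body $\{v\in\Cb\mid\xi(v)\leq1\}$ onto the one defined by $g\xi$. Likewise $L(G)$ acts properly on $\C$, and $G$ acts properly on $V\times\Sigma^*$.

\subsection{Spacelike immersions}

Causal lines are transverse to spacelike hypersurfaces. We use this repeatedly.

\begin{lemma}\label{lem:graph}
Let $X$ be a $C^1$ spacelike immersion of a connected $d$-manifold into $V$. Assume that the induced Euclidean metric is complete, as happens when $X$ is proper. Then $X$ is an embedding onto a closed hypersurface $Y$ which meets every timelike line exactly once.
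\end{lemma}

\begin{proof}
Let $v\in\C$. Spacelike vectors make an angle bounded from below with $\R v$. So $\pr_v\circ X$ is a local diffeomorphism which shortens curves by at most a fixed factor. By completeness it is a covering of $V/\R v$, hence a diffeomorphism.
\end{proof}

We call such a $Y$ an \emph{entire graph}. Its complement consists of the points \emph{above} $Y$ and the points \emph{below} $Y$. A future causal curve can only cross $Y$ from below to above, so it meets $Y$ at most once.

\begin{definition}
A \emph{cocompact immersion} is a $C^1$ spacelike immersion $X:\tS\to V$, where $S$ is a closed connected $d$-manifold, which is equivariant under a representation $\rho:\pi_1S\to G$. Its \emph{Gauss map} $\nu:\tS\to\Sigma^*$ is defined by $\ker\nu(p)=\dif X(\mathrm T_p\tS)$, and we write $N_p=N(\nu(p))$. Its \emph{support function} is
\[
s(\xi)=\inf_{\tS}\,\xi\circ X\in[-\infty,+\infty), \qquad \xi\in V^* .
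\]
We say that $X$ is \emph{bounded below} if $s(\xi)>-\infty$ for some $\xi\in\C^*$, and \emph{bounded above} if this holds after time reversal.
\end{definition}

The function $s$ is concave, $1$-homogeneous and upper semi-continuous. We endow $\tS$ with a $\pi_1S$-invariant Riemannian metric, whose closed balls are compact. If $S$ is a compact Cauchy surface of $M$, then $X=\dev|_{\tS}$ is a cocompact immersion.

\section{Caps and supporting hyperplanes}\label{sec:caps}

Let $X$ be a cocompact immersion. We do not yet know that $X$ is injective, so we work with the pieces of $\tS$ that are cut out by causal cones.

\subsection{Caps}

Let $B$ be a compact convex section of $\Cb$, identified with the space $\P(\Cb)$ of causal directions.

\begin{definition}
A \emph{cap} with \emph{vertex} $y\in V$ is a continuous map $c:B\to\tS$ such that $X(c(w))=y-t(w)w$ for some real function $t$. Its \emph{height} is $\max_{w\in B}|t(w)|F(w)$.
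\end{definition}

The group $\pi_1S$ acts on caps and preserves heights. If $t(w_0)=0$, transversality forces $c$ to be constant near $w_0$, so the zero set of $t$ is open and closed. A non-constant cap is therefore a \emph{future cap}, with $t>0$, or a \emph{past cap}, with $t<0$. Time reversal exchanges the two kinds.

By the inverse function theorem, every point close enough to $X(p)$ is the vertex of a cap with values near $p$. If $S$ is a Cauchy surface of $M$, then each $q\in\tM$ defines a cap with vertex $\dev(q)$, by intersecting the causal geodesics through $q$ with $\tS$. For every $p$ in the image of that cap,
\begin{equation}\label{eq:exp}
q=\exp_p\bigl(\dev(q)-X(p)\bigr).
\end{equation}

\begin{lemma}\label{lem:cap}
The image of a future cap with vertex $y$ and height $h$ is a connected component of
\[
\{p\in\tS \mid y-X(p)\in\Cb\setminus\{0\}\}.
\]
It contains a point $p$ such that $y=X(p)+hN_p$.
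\end{lemma}

\begin{proof}
The image is compact and connected. Near $c(w)$, the map sending $p$ to the direction of $y-X(p)$ is a local diffeomorphism, and $c$ is the restriction to $B$ of its local inverse. So the image is also open in the set above.

The maximum $h>0$ of $F(y-X(\cdot))$ on the image is attained at a point $p$ with $y-X(p)\in\C$. This point is interior to the image, so $\dif F_{y-X(p)}=\nu(p)$.
\end{proof}

\begin{lemma}\label{lem:vertex}
Assume that the heights of future caps are bounded. For every compact set $P\subset\tS$, the vertices of the future caps whose image meets $P$ form a bounded set.
\end{lemma}

\begin{proof}
Otherwise there are future caps containing points $p_k\to p$, with vertices $y_k=X(p_k)+t_kw_k$, where $t_k\to+\infty$ and $w_k\to w$ in $B$. Fix $v\in\C$. The maps $\pr_{w_k}\circ X$ are invertible on a fixed neighbourhood of $p$. So there are $u_0,a_0>0$ and, for large $k$, paths $(p_k(u))_{0\leq u\leq u_0}$ starting at $p_k$ such that
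\[
X(p_k(u))=X(p_k)-uv+a_k(u)w_k, \qquad |a_k|\leq a_0 .
\]
When $t_k>a_0$, this path stays in the cap by Lemma~\ref{lem:cap}. The height is then at least $F(u_0v+(t_k-a_0)w_k)$. The lower limit of this quantity is at least $F(u_0v+tw)$ for every $t>0$, so it is infinite by \eqref{eq:grow}.
\end{proof}

\begin{proposition}\label{prop:support}
If the heights of future caps are unbounded, then $X$ is bounded below.
\end{proposition}

\begin{proof}
Take future caps with heights $h_k\to+\infty$. Write their vertices as $y_k=X(p_k)+h_kN_{p_k}$, by Lemma~\ref{lem:cap}. After acting by $\pi_1S$ and extracting, $p_k\to p$.

Let $q\in\tS$, and let $P$ be a compact connected set containing $q$ and a neighbourhood of $p$. For large $k$ we have $y_k-X(P)\subset\C$, so $P$ lies in the $k$-th cap. Hence $F(y_k-X(q))\leq h_k$, that is
\[
h_k\left(F\Bigl(N_{p_k}+\frac{X(p_k)-X(q)}{h_k}\Bigr)-F(N_{p_k})\right)\leq0 .
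\]
In the limit, $\nu(p)(X(p)-X(q))\leq0$. As $q$ is arbitrary, $s(\nu(p))$ is finite.
\end{proof}

\subsection{Three sources of high caps}

\begin{proposition}\label{prop:high}
Let $M$ be an affine spacetime with a compact Cauchy surface $S$, and let $X=\dev|_{\tS}$.
\begin{enumerate}[label=(\arabic*)]
\item If some causal geodesic is complete in the future, then $X$ is bounded below.
\item If $M$ has infinite volume, then $X$ is bounded below or above.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A lift of the geodesic meets $\tS$ at a point $p$. Its later points define future caps containing $p$, with unbounded vertices. Apply Lemma~\ref{lem:vertex} and Proposition~\ref{prop:support}.

(2) By Proposition~\ref{prop:support}, it suffices to show that the volume is finite when all heights are at most some $h$. In that case, by Lemma~\ref{lem:cap} and \eqref{eq:exp}, every point of $\tM$ has the form $\exp_p(tN_p)$ with $p\in\tS$ and $|t|\leq h$.

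Choose $t_0>0$ such that $\exp_p(tN_p)$ is defined for all $p$ and all $|t|\leq t_0$. These points fill a compact subset of $M$. Cover a compact fundamental set of $\tS$ by finitely many compact connected sets $P$, so small that
\[
t_0N_p\pm\bigl(X(p)-X(p')\bigr)\in\C \qquad \text{for all } p,p'\in P .
\]
Let $Q_P$ be the set of points $\exp_p(tN_p)$ with $p\in P$ and $t_0\leq|t|\leq h$. By Lemma~\ref{lem:cap}, the cap of each point of $Q_P$ contains all of $P$. Applying \eqref{eq:exp} at a fixed point of $P$ shows that $\dev$ is injective on $Q_P$. As $\dev(Q_P)$ is bounded, $Q_P$ has finite volume, and therefore so does $M$.
\end{proof}

We say that a $C^2$ immersion $X$ is \emph{future-convex} if its second fundamental form $\mathrm{II}=\nu\circ\dif^2X$ is positive semi-definite.

\begin{proposition}\label{prop:convex}
Let $X$ be a $C^2$ future-convex cocompact immersion, and set $\Psi(p,t)=X(p)+tN_p$. For $t\geq0$, the Jacobian of $\Psi$ at $(p,t)$ is at least its Jacobian at $(p,0)$ in absolute value. Moreover, $X$ is bounded below.
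\end{proposition}

\begin{proof}
The differential of $p\mapsto N_p$ can be seen as an endomorphism $A$ of $\ker\nu(p)$. It satisfies $\mathrm{II}=\mathrm{II}_\Sigma(A\,\cdot,\cdot)$, where $\mathrm{II}_\Sigma$ is the positive definite second fundamental form of $\Sigma$. So the eigenvalues of $A$ are real and non-negative. The ratio of the two Jacobians is $\det(\mathrm{Id}+tA)\geq1$.

For small $\varepsilon>0$, the map $\Psi$ is thus the developing map of an affine spacetime structure on $S\times(-\varepsilon,+\infty)$, in which $\dif t=\nu(p)$. On a compact slab, $t$ increases along future causal curves at a rate comparable to their speed. A causal curve that stays in such a slab therefore has an endpoint, and so $S\times\{0\}$ is a Cauchy surface. The curves $\{p\}\times[0,+\infty)$ are complete geodesic rays, so Proposition~\ref{prop:high} applies.
\end{proof}

\section{Immersions that are bounded below}\label{sec:below}

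In this section, $X$ is a cocompact immersion which is bounded below. We show that its holonomy is admissible and we compute its Cauchy development.

\subsection{A compactness property}

\begin{lemma}\label{lem:PS}
For every $c\geq0$, the set
\[
\K_c=\{(p,\xi)\in\tS\times\Sigma^* \mid \xi(X(p))\leq s(\xi)+c\}
\]
is closed, $\pi_1S$-invariant and cocompact.
\end{lemma}

\begin{proof}
It is invariant by equivariance, and closed because $s$ is upper semi-continuous. Let $(p_k,\xi_k)\in\K_c$ with $p_k\to p$. If $|\xi_k|\to+\infty$, then $\xi_k/|\xi_k|$ accumulates at a non-zero $\eta\in\partial\C^*$. Passing to the limit gives $\eta(X(p))\leq\eta(X(q))$ for all $q\in\tS$. So $\eta$ vanishes on the spacelike hyperplane $\ker\nu(p)$, which is impossible. Hence $(\xi_k)$ is bounded.
\end{proof}

\begin{proposition}\label{prop:embed}
The map $X$ is an embedding onto an entire graph $Y$. The representation $\rho$ is injective, and its image $\Gamma$ is discrete and torsion-free.
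\end{proposition}

\begin{proof}
Fix $\xi\in\Sigma^*$ with $s(\xi)>-\infty$, and fix $c\geq0$. If $(p,\xi)\in\K_c$, then $p=\gamma p_0$ with $(p_0,\rho(\gamma)^{-1}\xi)$ in a fixed compact set. By properness, $L(\rho(\gamma))$ lies in a fixed compact set. So on each sublevel set of $\xi\circ X$, the induced Euclidean metric is bi-Lipschitz equivalent to the invariant metric.

A path of finite Euclidean length stays in such a sublevel set. The Euclidean metric is therefore complete, and Lemma~\ref{lem:graph} applies. Now $\pi_1S$ acts freely and properly discontinuously on $Y\simeq\R^d$ through $\rho$, which gives the other assertions.
\end{proof}

\subsection{The axis}

We identify $\tS$ with $Y$ and set
\[
\A=\{\xi\in\C^* \mid s(\xi)>-\infty\},\qquad \Theta=\A\cap\Sigma^*,\qquad E=\bigcap_{\xi\in\A}\ker\xi .
\]
Then $\A$ is a non-empty convex cone spanning $E^\perp$, and $E$ is spacelike. Both are $L(\Gamma)$-invariant. The function
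\[
T(x)=\inf_{\xi\in\Theta}\bigl(\xi(x)-s(\xi)\bigr)
\]
is $\Gamma$-invariant. The set $K=\{T\geq0\}$ is closed and convex, and it satisfies $K+E=K$ and $K\supset Y+\Cb$. By cocompactness, $T\leq c_0$ on $Y$ for some $c_0$. Since $F^*=1$ on $\Theta$, we have
\begin{equation}\label{eq:T}
T(x+uv)\geq T(x)+u \qquad (v\in\Sigma,\ u\geq0).
\end{equation}
In particular, $T\leq c_0$ on and below $Y$.

\begin{lemma}\label{lem:hull}
For every $c\geq0$, the set $\{(z,\xi)\in K\times\Theta \mid \xi(z)\leq s(\xi)+c\}$ is cocompact in $V\times\Sigma^*$.
\end{lemma}

\begin{proof}
Write $z=p+uN(\xi)$ with $p\in Y$. From $\xi(p)\geq s(\xi)$ we get $u\leq c$. From $T(z)\geq0$, $T(p)\leq c_0$ and \eqref{eq:T} we get $u\geq-c_0$. Hence $(p,\xi)\in\K_{c+c_0}$, and Lemma~\ref{lem:PS} concludes.
\end{proof}

\begin{proposition}\label{prop:axis}
We have $\A=\C^*\cap E^\perp$, and $\Gamma$ is admissible with axis $E$.
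\end{proposition}

\begin{proof}
For the first assertion, it suffices to show that the boundary of $\A$ in $E^\perp$ does not meet $\C^*$. Assume that it does.

The set $\Theta$ is the projection of $\K_1$, so $\Theta=L(\Gamma)Q$ for a compact $Q\subset\Theta$. Let $H$ be the closure of $L(\Gamma)$. By properness, $HQ$ is closed, so it is the closure of $\Theta$. As $H$ preserves the boundary of $\A$ in $E^\perp$, that boundary contains a point $\xi\in Q$. Choose a vector $w\notin E$ with $\xi(w)=0$ and $\eta(w)\geq0$ for all $\eta\in\A$.

For $x\in K$, the ray $x+\R_+w$ lies in $K$, and $\xi$ is constant on it. By Lemma~\ref{lem:hull}, there are $\gamma_k\in\Gamma$ such that $\gamma_k(x+kw)$ and $\gamma_k\xi$ stay bounded. After extraction, $\gamma_k(x+kw)\to z$ and $L(\gamma_k)\to g\in H$. For every $u\in\R$,
\[
z+u\,gw=\lim_{k\to\infty}\gamma_k\bigl(x+(k+u)w\bigr)\in K .
\]
Every element of $\A$ is bounded below on this line, so $gw\in E$. As $gE=E$, this contradicts $w\notin E$. Hence $\A=\C^*\cap E^\perp$ and $\Theta=\Theta_E$.

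The convex set $K/E$ has non-empty interior. Since $\A$ is open in $E^\perp=(V/E)^*$, each $\xi\in\A$ grows at least linearly on $K/E$, locally uniformly in $\xi$. So the barycentre
\[
\sigma(\xi)=\int_{K/E}x\,e^{-\xi(x)}\,\dif x\Bigm/\int_{K/E}e^{-\xi(x)}\,\dif x
\]
defines a smooth equivariant map $\Theta_E\to K/E$. The function $\xi(\sigma(\xi))-s(\xi)$ is continuous and invariant on $\Theta_E=L(\Gamma)Q$, hence bounded. By Lemma~\ref{lem:hull}, the closed set $Z$ is cocompact.
\end{proof}

\subsection{The Cauchy development}

Let $\partial\A=\partial\C^*\cap E^\perp$, and define
\begin{equation}\label{eq:D}
D=\{x\in V \mid \xi(x)>s(\xi)\ \text{ for all } \xi\in\partial\A\setminus\{0\}\}.
\end{equation}
This set is convex and $\Gamma$-invariant, and $D+\Cb=D$. It is open because $s$ is upper semi-continuous and the unit sphere of $\partial\A$ is compact. It contains $Y$, since a null covector has no critical point on $Y$ and so does not attain its infimum there.

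\begin{proposition}\label{prop:dev}
\begin{enumerate}[label=(\arabic*)]
\item The group $\Gamma$ acts freely and properly discontinuously on $D$, and $Y/\Gamma$ is a Cauchy surface of the future complete affine spacetime $D/\Gamma$.
\item Let $M$ be an affine spacetime with Cauchy surface $S$ and $\dev|_{\tS}=X$. Then $\dev$ is injective and $\dev(\tM)\subset D$.
\item The function $T$ is bounded below on compact subsets of $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $x\in D$. We claim that the points of $x+\Cb$ lying on or below $Y$ form a compact set. If not, there are $t_k\to+\infty$ and $w_k\to w$ in $B$ with $T(x+t_kw_k)\leq c_0$. So there are unit covectors $\xi_k\in\A$ with
\[
\xi_k(x)+t_k\xi_k(w_k)\leq s(\xi_k)+(c_0+1)F^*(\xi_k).
\]
After extraction, $\xi_k\to\xi$. The right-hand side is bounded above, so $\xi(w)=0$. Thus $\xi\in\partial\A$ and $F^*(\xi_k)\to0$. It follows that $\xi(x)\leq s(\xi)$, which contradicts $x\in D$.

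The points of $x-\Cb$ lying on or above $Y$ also form a compact set, because an element of $\A$ is bounded below on them. Both compact sets lie in $D$. A causal curve that stays in a compact subset of $V$ has finite length, hence an endpoint. So every inextensible causal curve of $D$ meets $Y$, and it does so exactly once.

For a compact $Q\subset D$, the intersections with $Y$ of the causal lines meeting $Q$ form a compact set $P$. If $\gamma Q$ meets $Q$, then $\gamma P$ meets $P$. The action on $D$ is thus properly discontinuous, and it is free because $\Gamma$ is torsion-free. The rest follows by passing to the quotient.

(2) Let $q,q'\in\tM$ have the same image $x$, and let $v\in\C$. The geodesics with direction $v$ through $q$ and $q'$ both meet $\tS$ at the unique point of $Y\cap(x+\R v)$. So they coincide, and $q=q'$.

Suppose that $\xi(x)\leq s(\xi)$ for some non-zero $\xi\in\partial\A$. Choose a causal vector $\ell\in\ker\xi$. The line $x+\R\ell$ misses $Y$, although the geodesic through $q$ with direction $\ell$ meets $\tS$. This contradiction shows that $x\in D$.

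(3) Otherwise there are $x_k\to x\in D$ and $\xi_k\in\Theta$ with $\xi_k(x_k)-s(\xi_k)\to-\infty$. Then $|\xi_k|\to+\infty$, and a limit $\xi\in\partial\A$ of $\xi_k/|\xi_k|$ satisfies $\xi(x)\leq s(\xi)$. This contradicts $x\in D$.
\end{proof}

\section{Correspondence between admissible groups and affine spacetimes}\label{sec:corr}

We now show that $D$ depends only on $\Gamma$ and that every admissible group arises as in Section~\ref{sec:below}. This leads to the proofs of Theorems~\ref{thm:domain} and~\ref{thm:class} and of Corollary~\ref{cor:irr}.

\subsection{The domain of an admissible group}

\begin{lemma}\label{lem:axis}
An admissible group $\Gamma$ has only one axis $E$. If $E\neq\{0\}$, then some compact subset of $\SL(V)$ contains $L(\gamma)$ for infinitely many $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Fix $\xi\in\Theta_E$. By the cocompactness of $Z$ and properness, there is a compact $Q\subset\SL(V)$ such that the affine subspace $\sigma(\xi)\subset V$ lies within bounded distance of
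\[
R=\{\gamma\cdot0 \mid \gamma\in\Gamma,\ L(\gamma)\in Q\}.
\]
This proves the second assertion. Let $E'$ be another axis, with map $\sigma'$, and fix $\eta\in\Theta_{E'}$. The points $\gamma\sigma'(\eta)=\sigma'(\gamma\eta)$ with $L(\gamma)\in Q$ are bounded in $V/E'$. So $R$ is bounded modulo $E'$, whence $E\subset E'$. The reverse inclusion follows by symmetry.
\end{proof}

\begin{lemma}\label{lem:indep}
Two cocompact immersions which are bounded below and have the same holonomy group $\Gamma$ define the same domain \eqref{eq:D}.
\end{lemma}

\begin{proof}
They have the same cone $\A$, by Proposition~\ref{prop:axis} and Lemma~\ref{lem:axis}. The difference of their support functions $s$ and $s'$ is continuous and invariant on $\Theta_E$. So $|s-s'|\leq cF^*$ on $\A$ for some $c$. For $\xi\in\partial\A$ and $\xi_0\in\A$, concavity and upper semi-continuity give
\begin{equation}\label{eq:limit}
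s(\xi)=\lim_{t\to0^+}s(\xi+t\xi_0),
\end{equation}
and likewise for $s'$. As $F^*$ vanishes on $\partial\A$, we have $s=s'$ there.
\end{proof}

The next construction makes an equivariant function concave by adding a multiple of the gauge. For $E=\{0\}$, this device is used in \cite{NS23} and \cite[Section 5]{Abl25}.

\begin{proposition}\label{prop:construct}
Let $\Gamma$ be admissible with axis $E$. It acts freely, properly discontinuously and cocompactly on a smooth future-convex entire graph $Y$ which is bounded below. The support function of $Y$ is finite on $\overline{\C^*}\cap E^\perp$. If $E=\{0\}$, then $Y$ is locally uniformly convex.
\end{proposition}

\begin{proof}
Extend $\sigma$ to a $0$-homogeneous map on $\A=\C^*\cap E^\perp$, and set $u_0(\xi)=\xi(\sigma(\xi))$. For $\gamma\in\Gamma$, the function $u_0\circ\gamma-u_0$ is linear. So the Hessian of $u_0$ is $L(\Gamma)$-invariant, as is that of $F^*|_{\A}$. Since $\Theta_E$ is cocompact, there is $c>0$ such that $u_1=u_0+cF^*$ is concave and $u_0-cF^*$ is convex.

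Let $u=u_1+F^*$. Its Hessian is negative definite transversally to the rays. Hence $\xi\mapsto\dif u_\xi$ is an equivariant immersion $\Theta_E\to V/E$ onto a locally uniformly convex hypersurface, with tangent hyperplane $\ker\xi/E$ at $\dif u_\xi$. By concavity, for $\xi,\eta\in\Theta_E$,
\[
\eta(\dif u_\xi)\geq u_1(\eta)+\eta(N(\xi))\geq u(\eta),
\]
and $\eta(\dif u_\xi)=u(\eta)$ exactly when $\xi=\eta$. So the immersion is injective. It is proper, because $\eta(N(\xi))\to+\infty$ as $\xi$ leaves the compact subsets of $\Theta_E$.

The preimage $Y\subset V$ of its image is an entire graph, by Lemma~\ref{lem:graph}. It is future-convex, and its support function equals $u$ on $\A$. As $u$ is at least the convex function $u_0-cF^*$, it is bounded below on bounded sets. By \eqref{eq:limit}, the support function is finite on $\partial\A$.

The Gauss map embeds $Y$ equivariantly as a closed subset of $V\times\Sigma^*$. So $\Gamma$ acts properly discontinuously on $Y$, hence freely. For cocompactness, take $z\in Y$ with Gauss image $\xi$, which we may assume to lie in a fixed compact set. There is $(z',\xi)\in Z$ with $|z-z'|$ bounded. Choose $\gamma$ sending $(z',\xi)$ into a fixed compact set. Then $L(\gamma)$ is bounded by properness, so $\gamma z$ is bounded.
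\end{proof}

We define $D_\Gamma$ to be the domain \eqref{eq:D} of this hypersurface $Y$.

\subsection{Proofs of the classification theorems}

\begin{proposition}\label{prop:ident}
Let $M$ be an MGHC affine spacetime with a Cauchy surface $S$ such that $\dev|_{\tS}$ is bounded below. Then the holonomy is an isomorphism onto an admissible group $\Gamma$, and $\dev$ is a diffeomorphism onto $D_\Gamma$.
\end{proposition}

\begin{proof}
The assertion on the holonomy follows from Propositions~\ref{prop:embed} and~\ref{prop:axis}. By Proposition~\ref{prop:dev}(2) and Lemma~\ref{lem:indep}, $\dev$ induces an embedding $M\hookrightarrow D_\Gamma/\Gamma$.

Let $S'$ be any Cauchy surface of $M$. It is compact, so by Proposition~\ref{prop:dev}(3) the function $T$ is bounded below on $\dev(\tS')$. Thus $\dev|_{\tS'}$ is bounded below as well. By Lemma~\ref{lem:indep} and Proposition~\ref{prop:dev}(1), the image of $S'$ is a Cauchy surface of $D_\Gamma/\Gamma$. The embedding is therefore onto, by maximality.
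\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
By Propositions~\ref{prop:dev} and~\ref{prop:construct}, $D_\Gamma/\Gamma$ is future complete and has the smooth future-convex compact Cauchy surface $Y/\Gamma$. The description of $D_\Gamma$ follows from \eqref{eq:D}, since $s$ is finite on $\partial\A$, and $\partial\A=\{0\}$ exactly when $\dim E=d$.

Let $i:D_\Gamma/\Gamma\hookrightarrow M'$ be an embedding sending $Y/\Gamma$ to a Cauchy surface. It is an isomorphism on fundamental groups, so it lifts to $\tilde\imath:D_\Gamma\to\tM'$. Choose the developing map of $M'$ so that $\dev\circ\tilde\imath$ is the identity. By Proposition~\ref{prop:dev}(2), $\dev$ is injective with values in $D_\Gamma$. So $\tilde\imath$ is onto, and $D_\Gamma/\Gamma$ is maximal.

Uniqueness follows from Propositions~\ref{prop:high}(1) and~\ref{prop:ident}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
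By Propositions~\ref{prop:high} and~\ref{prop:convex}, each of (i), (ii) and (iii) gives a Cauchy surface whose developing map is bounded below or above. After a possible time reversal, Proposition~\ref{prop:ident} gives (iv).

Conversely, (iv) implies (ii) and (iii) by Theorem~\ref{thm:domain}. For (i), take $Y$ as in Proposition~\ref{prop:construct} and consider $\Psi(p,t)=p+tN_p$ on $Y\times(0,+\infty)$. Suppose that $p+tN_p=p'+t'N_{p'}$. Since $Y$ lies above its tangent hyperplanes, applying $\nu(p)$ gives $t\geq t'\,\nu(p)(N_{p'})\geq t'$. By symmetry these are equalities, so $N_p=N_{p'}$ and $p=p'$. Thus $\Psi$ embeds $(Y/\Gamma)\times(0,+\infty)$ in $D_\Gamma/\Gamma$. Its image has infinite volume by the Jacobian bound of Proposition~\ref{prop:convex}.
\end{proof}

\subsection{The case of a trivial axis}

\begin{proposition}\label{prop:zero}
A subgroup of $G$ is admissible with axis $\{0\}$ if and only if it is an affine deformation $\Gamma_\tau$ of a discrete torsion-free group dividing $\C$. In that case its domain is $D_\tau$.
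\end{proposition}

\begin{proof}
If $E=\{0\}$, then $Z$ is closed in $V\times\Sigma^*$ and is equivariantly identified with $\Sigma^*\simeq\Sigma\simeq\P(\C)$. So $\Gamma$ acts freely, properly discontinuously and cocompactly on $\P(\C)$ through its linear part. This means that it is an affine deformation of a dividing group.

Conversely, for such a group, a partition of unity gives a smooth section of the affine bundle $(\Sigma^*\times V)/\Gamma\to\Sigma^*/\Gamma$. This section is the required map $\sigma$.

Finally, the Cauchy surface of Proposition~\ref{prop:construct} is locally uniformly convex. So the domain is $D_\tau$, by \cite[Theorem II]{Abl25}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:irr}]
By Theorem~\ref{thm:class} and Proposition~\ref{prop:zero}, we must show that $E=\{0\}$. This is clear if $L(\Gamma)$ is irreducible.

In general, let $H^0$ be the identity component of the closure of $L(\Gamma)$. A theorem of Auslander \cite[Theorem 8.24]{Rag72} states that, for a discrete subgroup of a Lie group, the closure of its image modulo a closed connected solvable normal subgroup has solvable identity component. So $H^0$ is solvable, and $\Gamma\cap L^{-1}(H^0)$ is a solvable normal subgroup of $\Gamma$. If $E\neq\{0\}$, Lemma~\ref{lem:axis} shows that this subgroup is non-trivial. The last non-trivial term of its derived series is then abelian and normal in $\Gamma$.
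\end{proof}

\section{Spacetimes whose volume is automatically infinite}\label{sec:auto}

This section proves Theorem~\ref{thm:auto}. By Proposition~\ref{prop:ident} and Theorem~\ref{thm:class}, it is enough to show in each case that the cocompact immersion $X=\dev|_{\tS}$ is bounded below or above.

\subsection{Holonomy with a fixed point}

\begin{proposition}\label{prop:radiant}
A cocompact immersion whose holonomy fixes a point is bounded below or above.
\end{proposition}

\begin{proof}
We may assume that $\rho$ is linear. There are $\delta>0$ and $\lambda>1$ with the following property. For each $p\in\tS$ and each causal direction $w$, the ball of radius $\delta$ about $p$ contains a unique point $\varphi(p,w)$ such that
\[
X(\varphi(p,w))\in\lambda X(p)+\R w ,
\]
and $\varphi$ is continuous. For $p$ in a compact set, this follows from the inverse function theorem and the compactness of $B$. It extends to all $p$ because $\rho$ commutes with homotheties.

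If $c$ is a cap with vertex $y$, then $w\mapsto\varphi(c(w),w)$ is a cap with vertex $\lambda y$. Start from two caps with vertices $X(p)\pm\varepsilon v$, where $v\in B\cap\C$, which both take the value $p$ at $v$. After $k$ iterations we obtain two caps which still agree at $v$, and whose vertices differ by $2\varepsilon\lambda^kv$. One of them has height at least $\varepsilon\lambda^kF(v)$. Proposition~\ref{prop:support} concludes.
\end{proof}

\subsection{Entire graphs}

Two ideas in the next proof come from elsewhere. Null slabs are excluded as in \cite{Bar05}. Affine subspaces along which a divergent sequence does not expand are used in the same way for Kleinian affine manifolds in \cite{DGH26}.

\begin{proposition}\label{prop:entire}
Let $X$ be a cocompact immersion onto an entire graph $Y$. Assume that $\C$ is strictly convex, or has $C^1$ boundary away from its vertex, or that $d=2$. Then $X$ is bounded below or above.
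\end{proposition}

\begin{proof}
By Proposition~\ref{prop:support}, we may assume for a contradiction that all heights are bounded. The vertices of caps are exactly the points $x$ such that every causal line through $x$ meets $Y$. They form an open neighbourhood $U$ of $Y$.

Let $p\in Y$ and let $w$ be future causal. By Lemma~\ref{lem:vertex}, the ray $p-\R_+w$ leaves $U$ at a first point $x$, which lies below $Y$. Some causal line $x+\R\ell$ misses $Y$. Here $\ell$ is future null and not parallel to $w$, and
\[
x+\R\ell-\C \quad\text{lies below } Y .
\]
In the same way we find a point $y$ and a future null vector $\ell'$ such that $y+\R\ell'+\C$ lies above $Y$. These two sets are disjoint, so $\ell+\ell'\notin\C$.

\smallskip
\noindent\textbullet\ Assume that $\C$ is strictly convex. Then $\ell$ is parallel to $\ell'$, for every choice of $w$. Taking $w=\ell'$ gives a contradiction.

\smallskip
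\noindent\textbullet\ Assume that $\partial\C$ is $C^1$ away from the vertex. Then the two sets are half-spaces bounded by null hyperplanes. Being disjoint, they have parallel boundaries, so some null covector $\xi$ is bounded on $Y$.

Any covector bounded on $Y$ is a multiple of $\xi$. Otherwise a non-zero covector bounded on $Y$ would vanish on a timelike vector, which is impossible for an entire graph. So $\Gamma=\rho(\pi_1S)$ acts on the values of $\xi$ by increasing affine maps of $\R$. These preserve the bounded interval $\xi(Y)$, so they are trivial. Thus $\xi$ descends to the closed manifold $S$ and has a critical point there. This is impossible for a null covector.

\smallskip
\noindent\textbullet\ Assume that $d=2$. It suffices to find a null plane below $Y$. By symmetry there is then one above $Y$, and the previous argument applies.

Take $w$ timelike. Timelike rays from $x$ whose directions tend to $\ell$ meet $Y$ at points $q_k$, and $q_k\to\infty$. Choose $\gamma_k\in\Gamma$ such that $\gamma_kq_k$ stays in a compact subset of $Y$. For each $k$ and all small $\varepsilon>0$, the point $x+\varepsilon w$ is the vertex of a cap containing $q_k$. By Lemma~\ref{lem:vertex}, $\gamma_kx$ is bounded. As $q_k-x$ is unbounded, $g_k=L(\gamma_k)$ leaves every compact subset of $\SL(V)$.

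After extraction, the middle singular value is at most $1$ either for all $g_k$ or for all $g_k^{-1}$. In the second case, replace $\gamma_k$ by its inverse and $x$ by $\gamma_kx$. In both cases we may assume the following:
\begin{itemize}
\item[--] there are points $a_k$ below $Y$ such that $a_k\to a$ and $\gamma_ka_k$ is bounded;
\item[--] $g_k$ is $1$-Lipschitz on the plane $P_k$ spanned by its two least expanded singular directions, and $P_k\to P$.
\end{itemize}
For $v\in\Sigma$, the vector $g_k^{-1}v\in\Sigma$ stays away from $0$, while its component orthogonal to $P_k$ is $O(\|g_k\|^{-1})$. So $P$ contains a causal vector and is transverse to $Y$.

If $a+P$ met $Y$, there would be a bounded sequence $z_k\in Y\cap(a_k+P_k)$. Then $\gamma_kz_k$ would be bounded too, contradicting proper discontinuity on $Y$. So $a+P$ misses $Y$, and lies below it. It contains no timelike line, so it is null.
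\end{proof}

\subsection{Dimension \texorpdfstring{$2+1$}{2+1}}

The first half of the next proof follows Carri\`ere's convexity argument \cite{Car89}. We apply it to the projections of $\tS$ along timelike directions, although these projections are not equivariant.

\begin{proposition}\label{prop:two}
If $d=2$, every cocompact immersion is an embedding onto an entire graph.
\end{proposition}

\begin{proof}
\emph{Step 1: ellipses.} Let $P\subset\tS$ be a compact fundamental set, and let $B_r$ be the Euclidean ball of radius $r$ about $0$. There is $r>0$ such that, for all $p_0\in P$ and all causal $w$, the map $\pr_w\circ X$ has a section through $p_0$ over $\pr_w(X(p_0)+B_r)$, with values within distance $1$ of $p_0$.

Fix $v\in\C$ and set $f=\pr_v\circ X$. Write any $p\in\tS$ as $\gamma p_0$ with $p_0\in P$, and put $g=L(\rho(\gamma))$. Applying the above with $w=g^{-1}v$, we see that $f$ has a section through $p$ over the ellipse
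\[
\mathcal E(p)=f(p)+\pr_v(gB_r),
\]
with values within distance $1$ of $p$.

Fix also $v_0\in\Sigma$. For any sequence $(p_k)$, with corresponding $(g_k)$, one of the following holds after extraction.
\begin{enumerate}
\item[($\alpha$)] The sequence $(g_k)$ is bounded. Then $\mathcal E(p_k)$ contains a disc of fixed radius about $f(p_k)$.
\item[($\beta$)] The vectors $g_kv_0\in\Sigma$ tend to infinity in a null direction $\ell$, which does not depend on $v$. Then $\mathcal E(p_k)$ contains a segment centred at $f(p_k)$, whose length tends to infinity and whose direction tends to $\pr_v(\ell)$.
\end{enumerate}

\smallskip
\emph{Step 2: $f$ is injective with convex image.} For $p\in\tS$, let $\OO(p)$ be the union of the segments from $f(p)$ which lift to $\tS$ starting at $p$. It is open and star-shaped, and $f$ has a section $\varsigma$ over it.

Suppose that $\OO(p)$ is not convex. By shrinking a triangle towards $f(p)$, we find a non-degenerate triangle $\Delta$ with vertices $f(p),a,b$ and a point $z\in(a,b)$ such that
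\[
\Delta\setminus(a,b)\subset\OO(p) \qquad\text{and}\qquad z\notin\OO(p).
\]
Let $z_k\to z$ along $[f(p),z)$. The points $p_k=\varsigma(z_k)$ leave every compact set, since otherwise the lift of this segment would extend to $z$. The section over $\mathcal E(p_k)$ agrees with $\varsigma$ on the convex set $\mathcal E(p_k)\cap(\Delta\setminus[a,b])$.

In case ($\alpha$), all $p_k$ with $k$ large are within distance $1$ of one of them. In case ($\beta$), one half of the long segment does not get closer to the line through $a$ and $b$. For large $k$, that half leaves $\Delta$ through $[f(p),a)\cup[f(p),b)$. So $p_k$ is within distance $1$ of the compact set $\varsigma([f(p),a]\cup[f(p),b])$. Both cases are contradictory, so every $\OO(p)$ is convex.

Being joined by a lifted segment is therefore an equivalence relation on $\tS$. Its classes are open, so there is only one. Hence $f$ is a diffeomorphism onto a convex open set $\OO_v$.

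\smallskip
\emph{Step 3: edges.} By Step 2, $X$ is an embedding, and its image $Y$ is a graph over $\OO_v$ for every $v\in\C$. If $Y$ is closed, Lemma~\ref{lem:graph} concludes. Otherwise, choose points $X(p_k)$ converging to some $z\notin Y$.

For every $v$ we have $\pr_v(z)\in\partial\OO_v$, so case ($\alpha$) cannot occur. By ($\beta$), the closure of $\OO_v$ contains the projection of the null line $\Lambda=z+\R\ell$. Thus $\OO_v$ is a half-plane or a strip, and $\pr_v(\Lambda)$ is one of its boundary lines.

Call a line an \emph{edge} if, for every $v\in\C$, it projects onto a boundary line of $\OO_v$. The holonomy permutes the edges. There are at most two of them, because three distinct lines have distinct projections along a generic $v$. After replacing $S$ by a finite cover, we may assume that the holonomy preserves $\Lambda$.

\smallskip
\emph{Step 4: a fixed point.} Take $\pr_\ell(\Lambda)$ as the origin of $V/\R\ell$. The set $\pr_\ell(Y)$ is open and connected. It misses $\pm\pr_\ell(\C)$, because $Y$ misses $\Lambda+\R v$ for every $v\in\C$. So $\pr_\ell(\C)$ is a sector rather than a half-plane. In suitable linear coordinates,
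\[
\pr_\ell(\C)=\{x>0,\ y>0\} \qquad\text{and}\qquad \pr_\ell(Y)\subset\{x>0>y\}.
\]
The holonomy preserves both of these sectors. So it multiplies $x$ and $y$ by positive characters $\chi_1$ and $\chi_2$.

The local diffeomorphism $(\log x,\log(-y)):\tS\to\R^2$ pulls the Euclidean metric back to an invariant metric, which is complete. It is therefore a diffeomorphism, and $(\log\chi_1,\log\chi_2)$ identifies $\pi_1S$ with a lattice of $\R^2$. Choose $\gamma$ such that $\chi_1(\gamma)$, $\chi_2(\gamma)$ and their product all differ from $1$. Since $L(\rho(\gamma))$ has determinant $1$, it does not have $1$ as an eigenvalue. So $\rho(\gamma)$ has a unique fixed point, which the whole abelian holonomy group fixes.

By Propositions~\ref{prop:radiant} and~\ref{prop:embed}, $Y$ is an entire graph. This contradicts the choice of $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:auto}]
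Case (a) follows from Propositions~\ref{prop:two} and~\ref{prop:entire}. Case (b) follows from Proposition~\ref{prop:radiant}. Case (c) follows from Lemma~\ref{lem:graph} and Proposition~\ref{prop:entire}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mess}]
The first assertion combines Theorems~\ref{thm:domain}, \ref{thm:class} and~\ref{thm:auto}. The universal cover of a Cauchy surface is a plane, so that surface is not a sphere. A closed surface group of genus at least $2$ has no non-trivial normal abelian subgroup, so Corollary~\ref{cor:irr} applies.
\end{proof}

\appendix

\section{Examples}\label{app}

This appendix gives two admissible groups with non-zero axis that have no Lorentzian counterpart. It then shows that the parallel volume cannot be dropped. In the first two examples, $\Gamma$ acts freely, properly discontinuously and cocompactly on a spacelike hypersurface $Y$ which is bounded below. It is therefore admissible by Proposition~\ref{prop:axis}.

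\subsection*{A Sol manifold}

Let $V=\R^2\oplus E$ with $E=\R^2$ and coordinates $(x,y,e_1,e_2)$, and take the simplicial cone
\[
\C=\{|e_1|<x,\ |e_2|<y\}.
\]
Let $\lambda>1$ be an eigenvalue of a hyperbolic matrix in $\SL_2(\Z)$. Then $\mathrm{diag}(\lambda,\lambda^{-1})$ preserves a lattice of $E$. Let $\Gamma$ be generated by the translations in this lattice and by $\mathrm{diag}(\lambda,\lambda^{-1},\lambda,\lambda^{-1})$.

This group preserves $\C$ and $Y=\{xy=1,\ x>0\}$. Its axis is $E$, and $D_\Gamma=\{x>0,\ y>0\}$. The Cauchy surface $Y/\Gamma$ is a torus bundle over the circle with Anosov monodromy. In Barbot's classification \cite{Bar05}, the monodromy of the torus fibres is always isometric.

\subsection*{An Inoue surface}

Take a matrix in $\SL_3(\Z)$ with a real eigenvalue $\lambda>1$ and a non-real eigenvalue $\beta$, so that $\lambda|\beta|^2=1$. The map $(t,a)\mapsto(\lambda t,\beta a)$ preserves a lattice $\Lambda\subset\R\times\mathbb C$. Let $V=\R^3\oplus E$ with $E=\mathbb C$ and coordinates $(u,x,w,e)$. Put $q=uw-x^2$ and
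\[
\C=\{q>0,\ w>0,\ |e|<q^{1/12}w^{5/6}\}.
\]
This cone is proper. It is convex because $q^{1/12}w^{5/6}$ is a geometric mean of the concave functions $\sqrt q$ and $w$. Let $\Gamma$ be generated by the maps
\begin{align*}
(u,x,w,e)&\longmapsto(u+2tx+t^2w,\ x+tw,\ w,\ e+a), \qquad (t,a)\in\Lambda,\\
(u,x,w,e)&\longmapsto(\lambda^{4/3}u,\ \lambda^{1/3}x,\ \lambda^{-2/3}w,\ \beta e).
\end{align*}
Their linear parts preserve the volume and $\C$. They preserve $Y=\{qw=1,\ w>0\}$, which is spacelike and bounded below because $(qw)^{1/3}$ is also a geometric mean of $\sqrt q$ and $w$.

In the coordinates $(x/w+\mathrm i\,w^{-3/2},\,e)$, the hypersurface $Y$ is the product of the upper half-plane and $\mathbb C$, and $Y/\Gamma$ is an Inoue surface \cite{Ino74}. The axis is $E$. The projection of $\Lambda$ to $\R$ is non-zero and invariant under multiplication by $\lambda^{-1}$, so it is dense. Hence $\Gamma$ acts non-discretely on $V/E$, and the leaves parallel to $E$ are not closed in $D_\Gamma/\Gamma$. So the fibration by tori in Barbot's theorem has no general affine analogue.

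\subsection*{A Hopf torus}

Let $\C\subset\R^3$ be the Lorentzian future cone. The quotient of $\R^3\setminus(\Cb\cup-\Cb)$ by a homothety of ratio $2$ carries a parallel cone field, but no parallel volume form. A punctured spacelike plane through the origin projects to a compact Cauchy surface. The developing map is not injective on the universal cover of this torus, and this persists in every globally hyperbolic extension. So Proposition~\ref{prop:two} and Corollary~\ref{cor:mess} fail when $\SL(V)$ is replaced by $\mathrm{GL}(V)$.

\end{document}
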